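\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{The Debye-Waller factor of network-forming liquids:
Exact results for the triplet vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a liquid with fixed coordination numbers the triplet
correlation function ${\bf c}_3$ diverges at small wave-vectors, like
$q^{-1}$ for flexible bonds and like $q^{-3}$ for rigid tetrahedra. This
gives an explicit formula for the mode-coupling Debye-Waller factor of the
concentration mode at $q\to0$, and shows that the neglect of ${\bf c}_3$ is
an error of leading order. For stiff tetrahedra and a fixed cutoff, the
singularity controls the Debye-Waller factor at all wave-vectors and arrests
the liquid even where the theory without ${\bf c}_3$ finds no glass. For a
ring-free model of silica we obtain ${\bf c}_3$ in closed form.
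\end{abstract}

\maketitle

A microscopic theory of glassy dynamics should be able to tell from the
structure of a liquid how tightly its particles are caged. In mode-coupling
theory (MCT)~\cite{gotze} this information is contained in the Debye-Waller
factor ${\bf F}_c(q)$, and for close-packed liquids the pair correlations are
often a sufficient input~\cite{barrat}. Sciortino and Kob~\cite{sk} found
that silica is different. They obtained agreement with the simulated
${\bf F}_c(q)$ only after including the triplet direct correlation function
${\bf c}_3$, which they sampled from 8577 configurations at one temperature.
This step also raised the critical temperature $T_c$ from 3962\,K to 4676\,K,
whereas in a Lennard-Jones mixture it changed $T_c$ by about 1\%.

More recently Luo {\it et al.}~\cite{luo} combined ${\bf c}_3$ with the
generalized MCT. At each closure level studied, ${\bf c}_3$ improved the
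Debye-Waller factor of silica and raised $T_c$, and it also had a sizable
effect on hard-sphere mixtures. Coslovich~\cite{coslovich} observed peaks of
${\bf c}_3$ at small wave-vectors and suggested that they might explain its
influence in networks. The other approximations of MCT have been tested
separately~\cite{anatomy}. However, the evidence on ${\bf c}_3$ in networks
is numerical and refers to particular potentials. To our knowledge there is
no argument that distinguishes a network from an ordinary mixture in this
respect.

In this Letter we show that the coordination numbers alone impose a sum rule
on ${\bf c}_3$ which no bounded function can satisfy. We determine the form
of the resulting pole and its contribution to the Debye-Waller factor, and
test the result in a case in which the true dynamics is known. We then
calculate ${\bf c}_3$ for all wave-vectors in a model of silica. Finally we
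prove that for stiff tetrahedra the small wave-vectors do govern the effect
of ${\bf c}_3$, and that this effect can be as large as the difference
between a liquid and a completely frozen glass.

We first collect the equations that are needed. Consider a homogeneous and
isotropic mixture of $N\to\infty$ atoms of the species $A$ (Si) and $B$ (O),
with density $n$ and concentrations $x_\alpha$. Let
$\rho^\alpha_{\bf k}=\sum_{j\in\alpha}e^{i{\bf k}\cdot{\bf r}_j}$ and
$S_{\alpha\beta}(k)=\langle\rho^{\alpha*}_{\bf k}\rho^\beta_{\bf k}\rangle/N$.
For nonzero wave-vectors with ${\bf q}={\bf k}+{\bf p}$ the triplet function
is defined by
\begin{align}
\frac{\langle\rho^{\gamma*}_{\bf q}\rho^\alpha_{\bf k}\rho^\beta_{\bf p}
\rangle}{N}&=\!\sum_{\gamma'\alpha'\beta'}\!S_{\gamma\gamma'}(q)
S_{\alpha\alpha'}(k)S_{\beta\beta'}(p)\Gamma^{\gamma'}_{\alpha'\beta'},
\nonumber\\
\Gamma^\gamma_{\alpha\beta}&=\delta_{\gamma\alpha}\delta_{\gamma\beta}
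/x_\gamma^2+n^2c_3^{\gamma\alpha\beta}({\bf k},{\bf p}).
\label{gamma}
\end{align}
The long-time limit of the MCT equations used in Ref.~\cite{sk} can be
written as
\begin{align}
{\bf F}_c(q)&={\bf S}(q)-\left[{\bf S}^{-1}(q)+{\bf M}(q)\right]^{-1},
\label{nep}\\
M_{\gamma\gamma'}(q)&=\frac{1}{2n}\int\!\frac{d{\bf k}}{(2\pi)^3}\,
{\rm tr}\!\left[{\bf W}^{\gamma T}{\bf F}_c(k){\bf W}^{\gamma'}{\bf F}_c(p)
\right],
\label{kernel}\\
W^\gamma_{\alpha\beta}&=\Gamma^\gamma_{\alpha\beta}
-\frac{{\bf q}\!\cdot\!{\bf k}\,\delta_{\gamma\beta}S^{-1}_{\gamma\alpha}(k)
+{\bf q}\!\cdot\!{\bf p}\,\delta_{\gamma\alpha}S^{-1}_{\gamma\beta}(p)}
{q^2x_\gamma},
\label{vertex}
\end{align}
where $S^{-1}_{\alpha\beta}$ are the elements of the inverse matrix. We speak
of the $c_3$-theory if these equations are used as they stand, and of the
$c_2$-theory if ${\bf c}_3=0$ is assumed.

As in numerical work, the integral is restricted to $\Delta\le k,p\le K$. The
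equations are then closed on this interval, and one further evaluation gives
${\bf F}_c$ for $q<\Delta$. Inequalities between matrices will refer to their
quadratic forms. The right-hand side of Eq.~(\ref{nep}) lies between $0$ and
${\bf S}$ and increases with ${\bf F}_c$. Hence the iteration that starts at
${\bf S}$ decreases to the largest solution, which is the physical
one~\cite{fv}. Any trial function $0\le{\bf F}_0\le{\bf S}$ that is mapped to
a function $\ge{\bf F}_0$ is a lower bound for this solution.

It is useful to work with the two uncorrelated modes
\begin{equation}
X_{\bf q}=\rho^A_{\bf q}/\sqrt{S_{AA}},\qquad
Y_{\bf q}=\rho^B_{\bf q}-(S_{AB}/S_{AA})\rho^A_{\bf q}.
\end{equation}
The concentration mode $Y$ is the part of the oxygen density that does not
follow the silicon density. Its variance is
$\sigma^2(q)=\langle|Y|^2\rangle/N=1/S^{-1}_{BB}$. In the orthonormal basis
$(X,Y/\sigma)$, Eq.~(\ref{nep}) becomes
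\begin{equation}
{\bf f}=1-(1+{\bm\nu})^{-1}\le{\bm\nu},
\label{normal}
\end{equation}
where ${\bm\nu}$ is given by Eq.~(\ref{kernel}) with the vertices
${\bf W}^X=\sum_\gamma S_{A\gamma}{\bf W}^\gamma/\sqrt{S_{AA}}$ and
${\bf W}^Y=\sigma{\bf W}^B$. The diagonal element $f_Y(q)$ is the normalized
Debye-Waller factor of $Y$. From Eq.~(\ref{gamma}) we also have
\begin{equation}
g_{\alpha\beta}\equiv
\frac{\langle Y^*_{\bf q}\rho^\alpha_{\bf k}\rho^\beta_{\bf p}\rangle}
{N\sigma^2(q)}
=\left[{\bf S}(k){\bm\Gamma}^B{\bf S}(p)\right]_{\alpha\beta}.
\label{g}
\end{equation}

We now specify what we mean by a network.

(a) Each $A$ atom $i$ is bonded to $z_A$ atoms $j$ of type $B$, with bond
vectors ${\bf b}_{ij}={\bf r}_j-{\bf r}_i$, and each $B$ atom is bonded to
$z_B$ atoms of type $A$. For flexible bonds we set $\ell=1$. If the bonds of
each $A$ atom point to the corners of a rigid regular tetrahedron and have
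length $a$, we set $\ell=3$.

(b) The first coordination shell is well defined: bonds are shorter than some
$r_1$, and all other $AB$ distances exceed some $r_2>r_1$.

(c) The liquid is not critical. Connected two- and three-point functions of
local quantities decay exponentially, ${\bf S}(k)>0$ for $k>0$, and
$S_{AA}(0)>0$. The multipole density
\begin{equation}
Q_{\bf q}=\frac{1}{\ell!}\sum_ie^{i{\bf q}\cdot{\bf r}_i}
\sum_j(\hat{\bf q}\cdot{\bf b}_{ij})^\ell
\end{equation}
has a nonzero variance $\chi=\lim_{q\to0}\langle|Q_{\bf q}|^2\rangle/N$.

No further assumption is made on the interactions or on the rings of the
network. In an identity between observables, $O(q^m)$ will stand for $q^m$
times a local density with bounded cumulants.

To derive the sum rule, define the Taylor remainder
$R_{\bf q}({\bf b})=e^{i{\bf q}\cdot{\bf b}}
-\sum_{m<\ell}(i{\bf q}\cdot{\bf b})^m/m!$. In a sum over all bonds each $B$
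atom occurs $z_B$ times, so that
\begin{equation}
Z_{\bf q}\equiv\sum_ie^{i{\bf q}\cdot{\bf r}_i}\sum_jR_{\bf q}({\bf b}_{ij})
=z_B\rho^B_{\bf q}-t\rho^A_{\bf q}.
\label{z}
\end{equation}
Here $t=z_A$ for $\ell=1$, and $t=4-\frac23q^2a^2$ for $\ell=3$, because a
regular tetrahedron has $\sum_j{\bf b}_{ij}=0$ and
$\sum_j({\bf q}\cdot{\bf b}_{ij})^2=\frac43q^2a^2$. Such multipole expansions
are familiar from molecular liquids, where they explain the divergence of the
site-site {\it pair} function ${\bf c}_2$~\cite{chandler}. The additional
observation that we need is that $Z$, which is linear in the densities, is
also quadratic in them.

Let $\theta(r)$ be a smooth function that equals one below $r_1$ and zero
above $r_2$, and let $\psi_{\bf q}({\bf p})=\int d{\bf r}\,
e^{-i{\bf p}\cdot{\bf r}}\theta(r)R_{\bf q}({\bf r})$. By (b), in a volume
$V$,
\begin{equation}
Z_{\bf q}=\frac1V\sum_{\bf p}\psi_{\bf q}({\bf p})\,
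\rho^A_{{\bf q}-{\bf p}}\rho^B_{\bf p}.
\label{pair}
\end{equation}
We multiply this equation by $Y^*_{\bf q}/N\sigma^2$ and average. By
Eq.~(\ref{z}) the left-hand side gives $z_B$. On the right, the term
${\bf p}=0$ drops out since $Y$ is orthogonal to $\rho^A$, and the term
${\bf p}={\bf q}$ gives $nx_A\psi_{\bf q}({\bf q})$. Thus for every $q>0$
\begin{equation}
\int\!\frac{d{\bf p}}{(2\pi)^3}\,\psi_{\bf q}({\bf p})\,g_{AB}
=z_B-nx_A\psi_{\bf q}({\bf q}).
\label{sum}
\end{equation}
All derivatives of $\theta R_{\bf q}$ are $O(q^\ell)$, and therefore
$|\psi_{\bf q}({\bf p})|\le{\rm const}\,q^\ell(1+p)^{-4}$. For $q\to0$ the
right-hand side tends to $z_B$. If ${\bf c}_3$ is bounded, and in particular
if it is set to zero, the left-hand side tends to zero instead. Hence
${\bf c}_3$ must diverge. Up to this point we have used (c) only to ensure
that ${\bf S}$ is bounded and invertible.

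Next we determine the form of the singularity. Equation~(\ref{z}) gives
$Z_{\bf q}=(iq)^\ell Q_{\bf q}+O(q^{\ell+1})$. At zero wave-vector the
correlation of $Q$ with $\rho^A$ is invariant under rotations and odd in
$\hat{\bf q}$, so it vanishes, and by (c) it is $O(q)$ at small $q$.
Subtracting from $Z$ its projection on $\rho^A$ we find
\begin{align}
z_BY_{\bf q}&=(iq)^\ell Q_{\bf q}+O(q^{\ell+1}),\quad
\sigma\simeq\sqrt\chi\,q^\ell/z_B,\nonumber\\
S_{AB}/S_{AA}&=x_B/x_A+O(q^2).
\label{smallq}
\end{align}
Consequently $\sigma g_{\alpha\beta}$ is bounded and tends to
$(-i)^\ell\langle Q_0\rho^\alpha_{\bf k}\rho^\beta_{-{\bf k}}\rangle
/N\sqrt\chi$.

As a function of $\hat{\bf q}$, $Q_0$ is a spherical harmonic of degree
$\ell$. For $\ell=3$ this holds because the part of degree one is
proportional to $\sum_j{\bf b}_{ij}=0$. By isotropy the limit is therefore
proportional to the Legendre polynomial $P_\ell(\mu)$, with
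$\mu=\hat{\bf q}\cdot\hat{\bf k}$. It is odd in ${\bf k}$, and hence real and
antisymmetric in $\alpha,\beta$. We can thus write it as
$G(k)P_\ell(\mu)\,\epsilon_{\alpha\beta}$, where
$\epsilon_{AB}=-\epsilon_{BA}=1$ and $\epsilon_{\alpha\alpha}=0$. Since
${\bf S}^{-1}{\bm\epsilon}\,{\bf S}^{-1}={\bm\epsilon}/\det{\bf S}$, we obtain
our first result:
\begin{equation}
\lim_{q\to0}q^\ell\,n^2c_3^{B\alpha\beta}
=\frac{z_B}{\sqrt\chi}\,\frac{G(k)P_\ell(\mu)}{\det{\bf S}(k)}\,
\epsilon_{\alpha\beta}.
\label{pole}
\end{equation}
If $G$ vanished identically, the left-hand side of Eq.~(\ref{sum}) would tend
to zero by dominated convergence, which is impossible. By (c) the function
$G$ is analytic, so its zeros are isolated. Thus {\it ${\bf c}_3$ has a pole
of order exactly $\ell$}, and this pole couples $Y$ only to pairs of unlike
densities.

We can now take the limit $q\to0$ of the Debye-Waller factor. Let
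$\lambda=\lim_{q\to0}\sigma/q$, which equals $\sqrt\chi/z_B$ for $\ell=1$ and
zero for $\ell=3$. Using ${\bf p}\to-{\bf k}$ and
$S^{-1}_{AB}=-S_{AB}/\det{\bf S}$ in Eq.~(\ref{vertex}), we get
\begin{equation}
{\bf W}^Y\to\frac{G(k)+\lambda kS_{AB}(k)/x_B}{\det{\bf S}(k)}\,
P_\ell(\mu)\,{\bm\epsilon}.
\label{wy}
\end{equation}
In ${\bf W}^X$ the terms of order $1/q$ cancel, because by
Eq.~(\ref{smallq}) the ratio $S_{A\gamma}/x_\gamma$ is independent of
$\gamma$ up to $O(q^2)$. What remains is
\begin{equation}
{\bf W}^X\to{\bf H}(k)-\frac{\sqrt{S_{AA}(0)}}{x_A}\,
\mu^2k\,\frac{d{\bf S}^{-1}}{dk},
\label{wx}
\end{equation}
with a symmetric matrix ${\bf H}$ that does not depend on $\mu$. One limiting
vertex is symmetric and the other antisymmetric, so ${\bm\nu}$ becomes
diagonal. With
${\rm tr}[{\bm\epsilon}^T{\bf F}{\bm\epsilon}{\bf F}]=2\det{\bf F}$ and the
angular average $1/(2\ell+1)$ of $P_\ell^2$, our second result is
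\begin{align}
f_Y(0)&=\frac{\nu_Y}{1+\nu_Y},\nonumber\\
\nu_Y&=\int_\Delta^K\!\frac{k^2\,dk\,\det{\bf F}_c(k)}{2\pi^2(2\ell+1)n}
\left[\frac{G+\lambda kS_{AB}/x_B}{\det{\bf S}}\right]^2.
\label{main}
\end{align}
The $c_2$-theory obeys the same formula with $G=0$.

It is instructive to compare this with an ordinary mixture, in which
$\sigma(0)>0$ and ${\bf c}_3$ is bounded. There the pair terms of ${\bf W}^Y$
grow like $1/q$, and ${\bf c}_3$ drops out of the leading order of this
vertex. In a flexible network the two contributions are of the same order. In
a network of rigid tetrahedra only ${\bf c}_3$ survives.

For flexible bonds, Eq.~(\ref{main}) can be checked against the true
dynamics. Let unlike atoms interact only through harmonic bonds of energy
$\kappa b^2/2$, and let the short-range forces between like atoms be
arbitrary. The bonds are distributed as in equilibrium and are kept intact
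during the motion, as they are on the plateau of a strong glass-former. We
assume (a) and (c). Condition (b) served only to show that $G\neq0$, and here
$G$ can be calculated.

The total force on the $B$ atoms in the direction $\hat{\bf q}$ is
$-\kappa Q_0$. An integration by parts in the Gibbs measure gives, for any
observable ${\cal A}$,
\begin{equation}
\langle Q_0{\cal A}\rangle=\frac{k_BT}{\kappa}
\Big\langle\sum_{j\in B}\hat{\bf q}\cdot\nabla_j{\cal A}\Big\rangle .
\end{equation}
The choice ${\cal A}=Q_0$ yields $\chi=z_Bx_Bk_BT/\kappa$, and
${\cal A}=\rho^A_{\bf k}\rho^B_{-{\bf k}}$ then yields
$G=-\lambda kS_{AB}/x_B$. So the two terms in Eq.~(\ref{main}) cancel for
every $k$, and the $c_3$-theory predicts $f_Y(0)=0$. The $c_2$-theory predicts
$f_Y(0)>0$ in any glass with $\det{\bf F}_c>0$.

The exact value follows from an argument of the kind used for Kohn's
theorem~\cite{kohn}. The forces between like atoms sum to zero within each
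species, so Newton's equations give
$\ddot Z_{\bf q}=-\omega_0^2Z_{\bf q}+O(q^2)$, with
$\omega_0^2=\kappa(z_A/m_A+z_B/m_B)$ and masses $m_\alpha$. The average over
infinite times is an orthogonal projection which annihilates $\ddot Z$. Hence
the frozen part of $Y$ has an amplitude $O(q^2)$, whereas $\sigma\propto q$,
and the true $f_Y$ is $O(q^2)$. Thus {\it the $c_3$-theory is exact in this
limit and the $c_2$-theory is not}. The reason is that the restoring force of
the bonds is already contained in ${\bf S}^{-1}$. Without ${\bf c}_3$ it is
counted a second time, as a fluctuating force.

For rigid tetrahedra the error has the opposite sign. In the $c_2$-theory
${\bf W}^Y=O(\sigma/q)$, and Eq.~(\ref{normal}) gives $f_Y=O(q^4)$ for every
solution, however deep in the glass. In the $c_3$-theory, Eq.~(\ref{main})
gives $f_Y(0)>0$ whenever $\det{\bf F}_c>0$. By Eq.~(\ref{smallq}), $f_Y(0)$
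is the frozen fraction of the octupole density $Q$, i.e.\ of the orientations
of the tetrahedra. The $c_2$-theory therefore misses their arrest altogether.
In the site-site MCT of rigid molecules, orientational correlators are also
obtained from a limit $q\to0$, but there the rigidity is built into the
currents~\cite{chong}. For a mixture of atoms we see that it has to enter the
vertex through ${\bf c}_3$.

In order to obtain ${\bf c}_3$ at all wave-vectors we now turn to a model.
Let SiO$_4$ units have an arbitrary isotropic distribution of their four bond
vectors, let each oxygen be formed by merging two corners, and add soft pair
potentials $u_{\alpha\beta}$. Divide space into cells that contain many
atoms. The $2L$ corners in a cell can be paired in $(2L-1)!!$ ways, which
gives an entropy $k_BL\ln L$ up to terms linear in $L$. The free energy is
thus
\begin{equation}
{\cal F}={\cal F}_0-k_BT\!\int\!\rho^B\ln\rho^B
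+\frac12\sum_{\alpha\beta}\iint\rho^\alpha u_{\alpha\beta}\rho^\beta ,
\label{free}
\end{equation}
where ${\cal F}_0$ belongs to an ideal gas of units~\cite{cms} with the
density $\rho^A$ of centers and $2\rho^B$ of corners. This is a ring-free
association theory of Wertheim's type~\cite{wertheim}. It is the leading term
for $n\to\infty$ at fixed $nu/k_BT$, and we take it as the definition of the
model.

Let ${\bm\xi}_{\bf k}=(1,\frac12\sum_je^{i{\bf k}\cdot{\bf b}_j})$, and denote
the average over one unit by a bar. The second and third cumulants of the
ideal gas are $x_A{\bf w}$ and $x_A\overline{\xi^*\xi\xi}$, with
$w_{\alpha\beta}=\overline{\xi^{\alpha*}\xi^\beta}$. The derivatives of
${\cal F}_0$ follow from them by a Legendre transformation, which attaches a
factor $(x_A{\bf w})^{-1}$ to each index. In units of the density,
${\bf S}^{-1}$ and $-{\bm\Gamma}$ are the second and third derivatives of
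${\cal F}/k_BT$. With
${\bm\eta}_{\bf k}={\bf w}^{-1}(k){\bm\xi}_{\bf k}$ we therefore arrive at our
third result:
\begin{align}
S^{-1}_{\alpha\beta}&=\frac{w^{-1}_{\alpha\beta}}{x_A}
-\frac{\delta_{\alpha B}\delta_{\beta B}}{x_B}
+\frac{n\hat u_{\alpha\beta}}{k_BT},
\label{smodel}\\
n^2c_3^{\gamma\alpha\beta}&=
\frac{\overline{\eta^{\gamma*}_{\bf q}\eta^\alpha_{\bf k}\eta^\beta_{\bf p}}}
{x_A^2}
-\frac{(1+\delta_{\gamma B})\,\delta_{\gamma\alpha}\delta_{\gamma\beta}}
{x_\gamma^2}.
\label{cmodel}
\end{align}
Explicitly, $\eta^B=\zeta/D$ and $\eta^A=1-w_{AB}\eta^B$, where
$\zeta=\xi^B-w_{AB}$ and $D=w_{BB}-w_{AB}^2$. A sufficiently strong Gaussian
O-O repulsion makes ${\bf S}$ positive definite and the cumulants analytic,
as required in (c). Note that $u$ does not appear in Eq.~(\ref{cmodel}), and
that temperature enters $n^2{\bf c}_3$ only through the shape fluctuations of
a single unit. For stiff units this supports the neglect of the
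$T$-dependence of ${\bf c}_3$ in Ref.~\cite{sk}.

For rigid tetrahedra $w_{AB}=2j_0(ka)$ and
\begin{equation}
D(k)=1+3j_0(\sqrt{8/3}\,ka)-4j_0^2(ka)\simeq\frac{4(ka)^6}{2835},
\end{equation}
where $j_l$ are the spherical Bessel functions. The expansion of the plane
waves in spherical harmonics gives
\begin{equation}
\overline{\zeta^*_{\bf q}\zeta_{\bf p}}=\sum_{l\ge3}
C_l\,j_l(qa)j_l(pa)P_l(\hat{\bf q}\cdot\hat{\bf p}),
\end{equation}
with $C_l=(2l+1)[1+3P_l(-1/3)]$ and $C_3=140/9$. In $c_3^{BAB}$ the term with
three factors $\zeta$ does not contribute to the leading pole, because
$|\zeta_{\bf k}|^2$ is even in ${\bf k}$. Using $\sigma^2\simeq x_AD(q)$ we
find $G/\det{\bf S}=-(C_3/x_A^3)^{1/2}j_3(ka)/D(k)$, which is nonzero as it
should be. With $x_A=1/3$, Eq.~(\ref{main}) becomes
\begin{equation}
\nu_Y=\frac{30}{\pi^2n}\int_\Delta^K\!dk\,
\frac{k^2j_3^2(ka)}{D^2(k)}\det{\bf F}_c(k).
\end{equation}

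Finally we show that the pole affects the Debye-Waller factor at all
wave-vectors. Consider rigid tetrahedra, either in a network obeying (a)--(c)
or in the above model, and keep $K$, $n$ and $T$ fixed. Our fourth result has
two parts. {\it In the $c_3$-theory the largest solution satisfies
\begin{equation}
0\le{\bf S}(q)-{\bf F}_c(q)\le{\rm const}\,\Delta
\label{freeze}
\end{equation}
at each $0<q\le K$ for $\Delta\to0$. In the $c_2$-theory every solution
satisfies ${\bf M}(q)\le{\rm const}/q^2$ uniformly in $\Delta$, and
${\bf F}_c\equiv0$ if $n$ is sufficiently large at given ${\bf S}$.} Here and
below, constants do not depend on $\Delta$.

We start with the $c_2$-theory. Let
$C_{\alpha\beta}=\delta_{\alpha\beta}/x_\alpha-S^{-1}_{\alpha\beta}$ and
\begin{equation}
\Lambda=\int_{\Delta\le k\le K}d{\bf k}\,k^2\,
{\rm tr}[{\bf C}{\bf F}_c{\bf C}](k).
\end{equation}
For ${\bf c}_3=0$ the vertex is
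$[{\bf q}\cdot{\bf k}\,\delta_{\gamma\beta}C_{\gamma\alpha}(k)
+{\bf q}\cdot{\bf p}\,\delta_{\gamma\alpha}C_{\gamma\beta}(p)]/q^2x_\gamma$.
Estimating the two terms separately and using ${\bf F}_c\le{\rm const}$, we
get ${\rm tr}\,{\bf M}(q)\le{\rm const}\,\Lambda/nq^2$.

The integrand of $\Lambda$ can be bounded in two ways. By Eq.~(\ref{normal})
we have ${\bf F}_c\le{\bf S}{\bf M}{\bf S}$, and ${\bf C}{\bf S}$ is bounded,
so that ${\rm tr}[{\bf C}{\bf F}_c{\bf C}]\le{\rm const\;tr}\,{\bf M}$. On the
other hand, ${\bf F}_c\le{\bf S}$ and ${\bf S}^{-1}\le{\rm const}\,k^{-6}$
give ${\rm tr}[{\bf C}{\bf F}_c{\bf C}]\le{\rm const}\,k^{-6}$. Hence
\begin{equation}
\Lambda\le{\rm const}\int_0^K\!dk\,k^4
\min\left\{\frac{\Lambda}{nk^2},\frac1{k^6}\right\}.
\label{lambda}
\end{equation}
Splitting the integral at $k=(n/\Lambda)^{1/4}$ shows that
$\Lambda\le{\rm const}\,(\Lambda/n)^{1/4}$, so $\Lambda$ is bounded. Keeping
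only the first argument of the minimum gives
$\Lambda\le{\rm const}\,K^3\Lambda/n$, so for large $n$ we have $\Lambda=0$
and ${\bf F}_c=0$. This proves the second part.

For the $c_3$-theory we construct a trial function in two steps. First insert
${\bf S}/2$ in Eq.~(\ref{kernel}) and keep only $K/4\le k,p\le K/2$, which
can only decrease the kernel. For $q\to0$ the resulting ${\bm\nu}$ tends to a
diagonal matrix. Its $YY$ element is positive because $G\ne0$. Its $XX$
element is positive because of the term $\mu^2$ in Eq.~(\ref{wx}), since the
analytic function ${\bf S}^{-1}$ is not constant. So there are $q_1<K/4$ and
$0<\varepsilon\le1/4$, independent of $\Delta$, such that
${\bm\nu}\ge3\varepsilon$ for all $q\le q_1$. We set
\begin{equation}
{\bf F}_0(k)=\begin{cases}
\varepsilon\,{\bf S}(k),&\Delta\le k<q_1,\\
{\bf S}(k)/2,&q_1\le k\le K.
\end{cases}
\end{equation}
For $q<q_1$ the image of ${\bf F}_0$ is at least
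$3\varepsilon{\bf S}/(1+3\varepsilon)>{\bf F}_0$. This is the step that fails
in the $c_2$-theory.

Second, let $q_1\le q\le K$ and keep in Eq.~(\ref{kernel}) only the region
$\Delta\le k\le k_1$, $\mu\ge1/2$, with a small constant $k_1\le q_1/2$.
There $q_1/2\le p\le K$, so ${\bf F}_0(p)$ is bounded below by a positive
constant. Moreover
${\bf F}_0(k)\ge\varepsilon{\bf S}(k)\ge\varepsilon\,{\rm diag}(0,\sigma^2(k))$.
For any real vector ${\bf e}$ it follows that
\begin{equation}
{\bf e}\cdot{\bf M}\,{\bf e}\ge{\rm const}\int d{\bf k}\,
\sum_\beta\Big[\sigma(k)\sum_\gamma e_\gamma W^\gamma_{B\beta}\Big]^2 .
\label{lower}
\end{equation}
Of the three terms in Eq.~(\ref{vertex}), the last is bounded. The first
gives a bounded contribution too, since $\sigma(k)\Gamma^\gamma_{B\beta}$ is
a cumulant of $Y_{\bf k}/\sigma(k)$ and two densities, multiplied by
${\bf S}^{-1}(q)$ and ${\bf S}^{-1}(p)$. In the second term we use
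$S^{-1}_{\gamma B}=y_\gamma/\sigma^2$, where
${\bf y}=(-S_{AB}/S_{AA},1)\to(-x_B/x_A,1)$. Thus
\begin{equation}
\sigma(k)\sum_\gamma e_\gamma W^\gamma_{B\beta}
=-\frac{k\mu}{q\,\sigma(k)}\,\frac{e_\beta y_\beta}{x_\beta}+O(|{\bf e}|).
\end{equation}
Since $k/\sigma(k)\propto k^{-2}$, the integrand in Eq.~(\ref{lower}) exceeds
${\rm const}\,|{\bf e}|^2k^{-4}$, and ${\bf M}\ge{\rm const}/\Delta$.

For small $\Delta$ the image of ${\bf F}_0$ is therefore at least
$3{\bf S}/4$ on $[q_1,K]$. So ${\bf F}_0$ is a lower bound for the largest
solution, and ${\bf F}_c\ge\varepsilon{\bf S}$. The second step can now be
repeated at any fixed $q>0$ with ${\bf F}_c$ in place of ${\bf F}_0$. Together
with ${\bf S}-{\bf F}_c\le{\bf M}^{-1}$ this proves Eq.~(\ref{freeze}).

The effect does not depend on perfect rigidity or on the lower cutoff. Let
each corner in the model be displaced by an independent Gaussian vector of
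variance $s^2$ per component, and set $\Delta=0$. Then $D$ is replaced by
$1-e^{-k^2s^2}(1-D)$. The bound ${\bf S}^{-1}\le{\rm const}\,k^{-6}$ holds
uniformly in $s$, and $\Lambda$ is finite for $s>0$, so Eq.~(\ref{lambda})
still applies. On any interval $[\Delta',K]$ the static input converges
uniformly for $s\to0$. The inequalities for ${\bf F}_0$ were strict, so they
remain true for small $s$ if ${\bf F}_0$ is set to zero below $\Delta'$.
Letting first $s\to0$ and then $\Delta'\to0$, we conclude that for large $n$
\begin{equation}
{\bf F}_c\equiv0\quad(c_2\text{-theory}),\qquad
{\bf F}_c\to{\bf S}\quad(c_3\text{-theory})
\end{equation}
at every wave-vector, for one and the same liquid.

This result has also a negative side. Its proof does not use that the
tetrahedra are linked, and it applies equally to a dilute gas of stiff
tetrahedral molecules, which is certainly not a glass. The exact vertex thus
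makes MCT overestimate the stability of the glass without bound as the units
become rigid. The sign agrees with the shift found in Refs.~\cite{sk,luo},
where ${\bf c}_3$ moves $T_c$ further away from the value of 3330\,K inferred
from the simulated dynamics. The limit is taken at fixed $K$. We make no
claim about $K\to\infty$, where stiff bonds give large contributions to both
theories.

A real melt has distorted tetrahedra, coordination defects and Coulomb
forces. The sum rule can still be used. The two expressions (\ref{z}) and
(\ref{pair}) for $Z$ then differ by a remainder, and by the Schwarz
inequality the right-hand side of Eq.~(\ref{sum}) changes by at most the
ratio of the root mean square amplitudes of this remainder and of $Y$. In the
model, distortions cut off the pole of third order at
$q_*a\simeq(2835s^2/4a^2)^{1/4}$. As a rough estimate, $a=1.6$\,\AA\ and an
assumed $s=0.1$\,\AA\ give $q_*\approx0.8$\,\AA$^{-1}$, about half the
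position of the first peak of the structure factor of silica. We have not
solved the equations numerically, and so we do not know which fraction of the
effect seen in Ref.~\cite{sk} is due to this mechanism.

In summary, the importance of ${\bf c}_3$ for the Debye-Waller factor, which
was known from simulations of individual systems, follows for networks from
their coordination numbers. These force a pole in ${\bf c}_3$, which makes
MCT exact at long wave-lengths for the concentration mode of a harmonic
network and which dominates the theory for stiff tetrahedra.
Equation~(\ref{cmodel}) provides a triplet function with this pole at any
temperature. It can be tested directly against the simulated ${\bf c}_3$ of
silica.

\end{document}
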